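\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Ns}{\mathscr{N}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tail}{\widehat{\omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Sharp Trace Exponents on General Sets in $\R^n$\\ for Nonlocal Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

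\begin{document}
\maketitle

\begin{abstract}
Foss constructed a trace operator from a nonlocal space $\Ns^{s(\cdot),p}(\Omega)$ to a $t$-dimensional set $\Gamma\subseteq\partial\Omega$ that can be reached, at each scale $\rho$, through passages of width $\rho^\theta$. We enlarge the ranges of exponents in which the trace exists, belongs to $W^{\beta,p}(\Gamma)$, and has the Lebesgue point property. For constant $s$, constant $\theta>1$, $n\ge2$ and $0<t<n$, we determine the exact ranges for existence and for regularity, including all endpoints. There is a transition at $s=2$. Below it, narrow passages cost exactly $(\theta-1)(n+p-1-ps)_+/p$ derivatives. From $s=2$ on they cost nothing, because a regularization of the function extends across the boundary of an arbitrary domain. If $\Gamma=\partial\Omega$ is Ahlfors-regular with $t\ge n-1$ and $t>1$, the transition moves to $s=2-(n-t)(p-1)/p$, and we also find the exact range for the Lebesgue point property.\\[5pt]
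{\it AMS2020}: 46E35, 28A78, 47G10
\end{abstract}

\section{Introduction}
\subsection{Overview}

For a bounded Lipschitz domain and $1<p<\infty$, Gagliardo~\cite{Gag} identified the boundary values of $W^{1,p}(\Omega)$ with $W^{1-1/p,p}(\partial\Omega)$. On an Ahlfors-regular set of dimension $t$, the corresponding loss is $(n-t)/p$ derivatives~\cite{JW}. Tian and Du~\cite{TD} discovered that interior differentiability is not needed for a result of this kind. It is enough to control oscillations over balls that shrink near the boundary. Their theorem, which allows classical boundary conditions in nonlocal models, has been extended on Lipschitz domains in~\cite{DMT,SD,DHMST}.

Foss~\cite{Foss} treated a larger space $\Ns^{s(\cdot),p}(\Omega)$ and much rougher sets. He assumed that the points of $\Gamma\subseteq\partial\Omega$ can be approached, at scale $\rho$, along paths of length $O(\rho)$ that stay at distance $\gtrsim\rho^\theta$ from $\partial\Omega$. His results are governed by
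\[
\alpha(s,\theta):=\begin{cases}p(1-\theta)+(ps-n)\theta,&ps-n\le p-1,\\ (1-\theta)+(ps-n),&ps-n>p-1.\end{cases}
\]
For constant exponents, \cite[Theorems 1.1 and 1.2]{Foss} state that a trace exists $\Hs^t$-a.e.\ if $\alpha>-t$, that it lies in $W^{\beta,p}(\Gamma)$ for $\beta<(\alpha+t)/p$ if $\Gamma$ is upper Ahlfors-regular, and that it has the Lebesgue point property if $\Gamma=\partial\Omega$ is Ahlfors-regular and $\alpha>n(\theta-1)-t$.

When the geometry is scale invariant, which corresponds to $\theta=1$, the right exponent is well understood for Sobolev functions. Mal\'y~\cite{Maly} proved endpoint trace and extension theorems on John and uniform domains supporting a Poincar\'e inequality. David, Feneuil and Mayboroda~\cite{DFM} treated boundaries of high codimension, and Barton, Mayboroda and Pacati~\cite{BMP} recently extended Besov data from Ahlfors-regular boundaries of any dimension. For $\theta>1$ we know of no improvement on~\cite{Foss}. That case is the subject of this paper, and our findings are as follows.

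\begin{itemize}
\item {\bf The correct exponent is $\alpha+\theta-1$.} It replaces $\alpha$ for both existence and regularity, also when $s$ and $\theta$ vary. The endpoint value of $\beta$ is attained except on one critical line, where it can fail.
\item {\bf For $s\ge2$, narrow passages cause no loss of smoothness.} The gradient of a regularization of $u$, extended by zero, is curl-free in all of $\R^n$, whatever the open set. The trace then has the full smoothness $s-(n-t)/p$.
\item {\bf Lebesgue points have their own threshold.} They exist in a larger range than in~\cite{Foss}, with no Ahlfors-regularity assumption. Even on a regular boundary, however, they can fail on a set of positive measure when the trace exists and has positive smoothness.
\item {\bf The ranges are exact.} We construct domains showing that the sufficient conditions are also necessary, in the sense of Theorem~\ref{T:Sharp}.
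\end{itemize}

We use several known ideas. The averages $g$ and their comparison along chains of balls come from~\cite{Foss}, which builds on~\cite{DFM}. The gain of $\theta-1$ results from choosing chains with bounded overlap. Our regularization is a boundary-localized convolution, as in~\cite{SD}. The counterexamples descend from the rooms-and-corridors domains used for Sobolev inequalities on irregular sets~\cite{HK,KM}. Their corridors have fractal walls, which exploit Whitney's discovery that a function can be nonconstant on an arc of critical points~\cite{Whi}, in the form given by Norton~\cite{Nor}. The obstruction to tangential limits in Lemma~\ref{L:Cantor} is of the type studied in~\cite{NRS}.

\subsection{Definitions}

Fix an open set $\Omega\subsetneq\R^n$, a Borel set $\Gamma\subseteq\partial\Omega$, numbers $1\le p<\infty$, $0\le t<n$ and $0<\delta_\Gamma<1$, and bounded Borel functions $s:\Omega\to[0,\infty)$ and $\theta:\Gamma\to[1,\infty)$. Let $\underline\theta$ and $\overline\theta$ be the infimum and supremum of $\theta$. Write $d(x):=\dist(x,\partial\Omega)$ and
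\[
\Omega_\rho(\xi):=\Omega\cap B_\rho(\xi),\qquad \Psi(x):=B_{d(x)/2}(x),\qquad\Phi(x):=B_{d(x)/6}(x).
\]
For $u\in L^1(\Omega)$, put
\[
g(x):=\fint_{\Phi(x)}u,\qquad O(x):=\fint_{\Psi(x)}|u(y)-u(x)|\dd y,\qquad
\nu(E)=\nu(E;u):=\int_{E\cap\Omega}\frac{O(x)^p}{d(x)^{ps(x)}}\dd x .
\]
The space $\Ns^{s(\cdot),p}(\Omega)$ consists of those $u$ for which $\|u\|:=\|u\|_{L^1(\Omega)}+\nu(\Omega;u)^{1/p}$ is finite. For any $\beta>0$, the space $W^{\beta,p}(\Gamma)$ is defined by the norm
\[
\|f\|^p_{W^{\beta,p}(\Gamma)}:=\int_\Gamma|f|^p\dd\Hs^t+\int_\Gamma\int_\Gamma\frac{|f(\xi)-f(\zeta)|^p}{|\xi-\zeta|^{t+\beta p}}\dd\Hs^t(\zeta)\dd\Hs^t(\xi).
\]

\begin{definition}
For $\xi\in\Gamma$, let $Q_\lambda(\xi):=\{x\in\Omega:d(x)>(\lambda|x-\xi|)^{\theta(\xi)}\}$. Following~\cite{Foss}, we say that $u$ has the \emph{trace} $Tu(\xi)\in\R$ if, for every $0<\lambda<1$, we have $g(x)\to Tu(\xi)$ as $x\to\xi$ within $Q_\lambda(\xi)$. The trace has the \emph{Lebesgue point property} if
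\[
\lim_{\rho\to0^+}\fint_{\Omega_\rho(\xi)}|u(x)-Tu(\xi)|^p\dd x=0\qquad\text{for $\Hs^t$-a.e. }\xi\in\Gamma .
\]
\end{definition}

Our basic exponent is
\begin{equation}\label{E:alpha}
\alpha_*(s,\theta):=\alpha(s,\theta)+\theta-1=\min\{ps-n,\ \theta(ps-n)-(\theta-1)(p-1)\}.
\end{equation}
Its local versions are
\[
a_\delta(\xi):=\inf_{x\in\Omega_\delta(\xi)}\alpha_*(s(x),\theta(\xi)),\qquad a_0(\xi):=\lim_{\delta\to0^+}a_\delta(\xi),\qquad a_\Gamma:=\inf_{\xi\in\Gamma}a_{\delta_\Gamma}(\xi).
\]

\subsection{Assumptions}

The geometric hypotheses are those of~\cite{Foss}. The constants $0<\eta_0,\rho_0<1$, $C_\Gamma,A_\Gamma\ge1$ and $\eps_\lambda>0$ do not depend on $\xi\in\Gamma$.
\begin{itemize}
\item[(H1)] {\bf Corkscrew condition.} For $\xi\in\Gamma$ and $0<\rho\le\rho_0$, there is $x\in\Omega$ with $\eta_0\rho<|x-\xi|<\rho$ and $d(x)>(\eta_0\rho)^{\theta(\xi)}$.
\item[(H2)] {\bf Connectedness condition.} For $\xi\in\Gamma$, $0<\lambda<1$ and $0<\rho\le\rho_0$, any two points of $\Omega_\rho(\xi)$ at which $d\ge(\lambda\rho)^{\theta(\xi)}$ are joined by a path $\gamma\subseteq\Omega$ with $\Hs^1(\gamma)\le C_\Gamma\rho$ on which $d\ge\eps_\lambda\rho^{\theta(\xi)}$.
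\item[(H3)] {\bf Oscillation constraints.}
\begin{itemize}
\item[(H3$'$)] $a_0(\xi)>-t$ for $\Hs^t$-a.e.\ $\xi\in\Gamma$.
\item[(H3$''$)] $a_\Gamma>-t$.
\end{itemize}
\item[(H4)] {\bf Ahlfors-regularity.} For every $\xi\in\Gamma$:
\begin{itemize}
\item[(H4$'$)] $\Hs^t(\Gamma\cap B_\rho(\xi))\le A_\Gamma\rho^t$ for $\rho>0$.
\item[(H4$''$)] $\Hs^t(\Gamma\cap B_\rho(\xi))\ge A_\Gamma^{-1}\rho^t$ for $0<\rho\le\diam\Gamma$.
\end{itemize}
\end{itemize}
By (H4) we mean both bounds. The constraints (H3) are weaker than those in~\cite{Foss}, where $\alpha$ stands in place of $\alpha_*$.

\subsection{Main Results}

\begin{theorem}\label{T:Main}
Assume (H1) and (H2).
\begin{enumerate}[(a)]
\item Under (H3$\,'$), every $u\in\Ns^{s(\cdot),p}(\Omega)$ has a trace at $\Hs^t$-a.e.\ $\xi\in\Gamma$. For a.e.\ $\xi$, each $\beta<(a_0(\xi)+t)/p$ and each $\lambda$, we have $|g(x)-Tu(\xi)|=o(|x-\xi|^\beta)$ as $x\to\xi$ in $Q_\lambda(\xi)$. If $p=1$ and $s,\theta$ are constant, the trace exists a.e.\ also when $\alpha_*(s,\theta)=-t$.
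\item Assume (H3$\,''$) and (H4$\,'$), and put $\beta_*:=(a_\Gamma+t)/p$. The linear operator $T:\Ns^{s(\cdot),p}(\Omega)\to W^{\beta,p}(\Gamma)$ is bounded for $0<\beta<\beta_*$. It is bounded for $\beta=\beta_*$ if $a_\Gamma\ne p-1$, or $\theta\equiv1$, or $t<1<p$.
\item Assume (H3$\,''$) and $\Gamma=\partial\Omega$. Put $m:=t+\underline\theta(n-t)$ if (H4) holds, and $m:=n$ otherwise. The trace has the Lebesgue point property if
\[
a_\Gamma\ge-\frac{tm}{1+\overline\theta(n-1)}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:Large}
Let $s,\theta$ be constant and $t>0$, with $ps-n>-t$ and $\theta(ps-n)\ge-t$. Assume (H1), and assume either that $\Omega$ is connected or that (H2) holds. Suppose that
\begin{enumerate}[(i)]
\item $s\ge2$, or
\item $\Gamma=\partial\Omega$ satisfies (H4), $t\ge n-1$, and $s\ge2-(n-t)(p-1)/p$.
\end{enumerate}
Then every $u\in\Ns^{s,p}(\Omega)$ has a trace $\Hs^t$-a.e.\ on $\Gamma$, and the trace has the Lebesgue point property. Under (H4$\,'$), the operator $T:\Ns^{s,p}(\Omega)\to W^{\beta,p}(\Gamma)$ is bounded for $0<\beta\le s-(n-t)/p$.
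\end{theorem}

For the converse, fix $n\ge2$, $0<t<n$, $1\le p<\infty$ and constants $s\ge0$ and $\theta>1$. We consider two classes of pairs $(\Omega,\Gamma)$, each with a critical order $s_c$.
\begin{itemize}
\item The class $\cG$ consists of all pairs satisfying (H1), (H2) and (H4$'$). Here $s_c:=2$.
\item The class $\cR$, considered when $t\ge n-1$ and $t>1$, consists of all pairs with $\Gamma=\partial\Omega$ satisfying (H1), (H2) and (H4). Here $s_c:=2-(n-t)(p-1)/p$.
\end{itemize}

\begin{theorem}\label{T:Sharp}
Fix one of these classes, and write $\alpha_*=\alpha_*(s,\theta)$.
\begin{enumerate}[(a)]
\item The trace exists $\Hs^t$-a.e., for every pair in the class and every $u\in\Ns^{s,p}(\Omega)$, if and only if
\[
\begin{cases}\alpha_*>-t,\ \text{ or }\ p=1\text{ and }\alpha_*=-t,&\text{when }s<s_c,\\ \theta(ps-n)\ge-t,&\text{when }s\ge s_c.\end{cases}
\]
\item Assume the condition in (a), and let $\beta>0$. Then $T:\Ns^{s,p}(\Omega)\to W^{\beta,p}(\Gamma)$ is bounded for every pair in the class if and only if
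\[
\begin{cases}\beta<(\alpha_*+t)/p,&\text{when }s<s_c,\ ps=n+p-1\text{ and }t\ge1,\\
\beta\le(\alpha_*+t)/p,&\text{in all other cases with }s<s_c,\\
\beta\le s-(n-t)/p,&\text{when }s\ge s_c.\end{cases}
\]
\item For the class $\cR$, assume the condition in (a). The Lebesgue point property holds for every pair and every $u$ if and only if
\[
s\ge s_c\qquad\text{or}\qquad\alpha_*\ge-t\,\frac{t+\theta(n-t)}{1+\theta(n-1)} .
\]
\end{enumerate}
\end{theorem}

\begin{example}
Let $n=p=\theta=2$, $s=1$ and $1<t<2$. Then $\Ns^{1,2}(\Omega)$ contains the space of Tian and Du on bounded domains. Since $\alpha=-2<-t$, the theorems of~\cite{Foss} do not apply. Since $\alpha_*=-1$, every pair in $\cG$ has traces in $W^{(t-1)/2,2}(\Gamma)$, and this order is optimal. Every pair in $\cR$ has the Lebesgue point property, because $t(4-t)\ge3$.
\end{example}

\begin{remark}
\begin{enumerate}[(a)]
\item Even with $m=n$, the threshold in Theorem~\ref{T:Main}(c) is at most $(n-1)(\overline\theta-1)-t$. Thus \cite[Theorem 1.2(b)]{Foss} holds without either Ahlfors condition.
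\item If $p<n-1$, the optimal smoothness in $\cG$ jumps at $s=2$ by $(\theta-1)(n-1-p)/p$, provided traces exist for $s$ just below $2$.
\item Theorem~\ref{T:Sharp} concerns classes of domains and does not describe the range of $T$ on an individual domain. We do not claim optimality among pairs with $\Gamma=\partial\Omega$ regular when $(n,t)=(2,1)$ or $t<n-1$. In the latter case narrow passages do not occur; see \cite[Lemma 2.1]{DFM}.
\end{enumerate}
\end{remark}

\subsection{Organization of Paper}

Section~\ref{S:Support} collects the estimates along chains and the summation lemmas. Section~\ref{S:Exist} proves the existence statements and the extension result behind Theorem~\ref{T:Large}. Regularity and Lebesgue points are treated in Section~\ref{S:Prop}. Section~\ref{S:Sharp} proves Theorem~\ref{T:Sharp}, using domains whose geometric properties are verified in the Appendix.

\section{Supporting Results}\label{S:Support}

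In Sections~\ref{S:Support}--\ref{S:Prop}, fix $u\in\Ns^{s(\cdot),p}(\Omega)$. The constants $c,C$ and those implicit in $\lesssim$ and $\approx$ may depend on the fixed data and on $\lambda$ and $\beta$, but not on $u$, points or scales. Put $\Lambda:=2(1+C_\Gamma)$, decrease $\rho_0$ so that $\Lambda\rho_0\le\delta_\Gamma$, and set $\rho_j:=2^{-j}\rho_0$. Let $\sigma$ be the measure $d(x)^{1-n}\dd x$ on $\Omega$, so that
\begin{equation}\label{E:sigma}
(O/d)^p\dd\sigma=d^{\,ps-n-p+1}\dd\nu .
\end{equation}
Call $\xi$ \emph{good} if $\rho^{-t}\nu(B_\rho(\xi))\to0$ as $\rho\to0^+$. Since $\nu$ has an integrable density, $\Hs^t$-a.e.\ point is good \cite[\S2.4.3]{EG}.

\begin{lemma}\label{L:Chain}
Let $\gamma\subseteq\Omega$ be a path from $x$ to $x'$. There is a finite union $U$ of balls $\Phi(z)$, with $z\in\gamma$, such that
\[
|g(x)-g(x')|\lesssim\int_U\frac Od\dd\sigma\qquad\text{and}\qquad\sigma(U)\lesssim\Hs^1(\gamma)+\max_\gamma d .
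\]
\end{lemma}

\begin{proof}
Choose $x=z_0,\dots,z_N=x'$ on $\gamma$ with $|z_{i+1}-z_i|\le d(z_i)/20$ and with $N$ minimal. Minimality gives $|z_l-z_i|>d(z_i)/20$ for $l\ge i+2$. Since $d\approx d(z_i)$ on $\Phi(z_i)$, the balls $\Phi(z_i)$ therefore have bounded overlap. Put $U:=\bigcup_{i<N}\Phi(z_i)$.

If $z\in\Phi(z_i)$ and $y\in\Phi(z_{i+1})$, then $|y-z|<\frac{47}{120}d(z_i)<\frac12d(z)$. Hence $\Phi(z_{i+1})\subseteq\Psi(z)$, with comparable volumes, and
\[
|g(z_{i+1})-g(z_i)|\lesssim\fint_{\Phi(z_i)}O\approx\int_{\Phi(z_i)}\frac Od\dd\sigma .
\]
Summing gives the first bound. For $i\le N-2$, the path leaves $B_{d(z_i)/20}(z_i)$, so $\sigma(\Phi(z_i))\approx d(z_i)\le20\,\Hs^1(\gamma\cap\Phi(z_i))$. Summing again, and adding the last ball, gives the second.
\end{proof}

Assume (H1). Let $x_j(\xi)$ be the first point of a fixed dense sequence in $\Omega$ that satisfies (H1) with $\rho=\rho_{j+1}$. It is a Borel function of $\xi$. For $0<\lambda\le\eta_0/2$, define
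\[
F_j(\xi):=\{x\in\Omega_{\rho_j}(\xi):d(x)\ge(\lambda\rho_j)^{\theta(\xi)}\},\qquad\omega_j(\xi):=\sup_{x,x'\in F_j(\xi)}|g(x)-g(x')| .
\]
For $\xi,\zeta\in\Gamma$, we have
\begin{equation}\label{E:meet}
x_j(\xi)\in F_j(\xi)\cap F_{j+1}(\xi),\qquad F_j(\xi)\cap F_j(\zeta)\ne\emptyset\ \text{ if }|\xi-\zeta|\le\rho_{j+1}.
\end{equation}
Indeed, if $\theta(\xi)\le\theta(\zeta)$, the last intersection contains $x_j(\xi)$.

\begin{lemma}\label{L:Osc}
Assume (H1) and (H2). Let $\xi\in\Gamma$ and $a\le a_{\Lambda\rho_j}(\xi)$. Then
\begin{equation}\label{E:osc}
\omega_j(\xi)^p\lesssim\rho_j^a\,\nu(B_{\Lambda\rho_j}(\xi)).
\end{equation}
Moreover, there is an open set $U\subseteq\Omega_{\Lambda\rho_j}(\xi)$ with $\omega_j(\xi)\lesssim\int_U(O/d)\dd\sigma$ and $\sigma(U)\lesssim\rho_j$, on which
\begin{equation}\label{E:weight}
\rho_j^{\theta(\xi)}\lesssim d\lesssim\rho_j\qquad\text{and}\qquad\rho_j^{p-1}d^{\,ps-n-p+1}\lesssim\rho_j^a .
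\end{equation}
\end{lemma}

\begin{proof}
Join $x,x'\in F_j(\xi)$ by (H2), and apply Lemma~\ref{L:Chain}. The resulting set $U$ lies in $\Omega_{\Lambda\rho_j}(\xi)$, has $\sigma(U)\lesssim\rho_j$, and satisfies the first part of~\eqref{E:weight}. Inserting the two extreme values of $d$ and using~\eqref{E:alpha}, we get
\[
\rho_j^{p-1}d(y)^{ps(y)-n-p+1}\lesssim\rho_j^{\alpha_*(s(y),\theta(\xi))}\le\rho_j^a\qquad\text{for }y\in U.
\]
H\"older's inequality and~\eqref{E:sigma} now give~\eqref{E:osc}. In particular $\omega_j(\xi)$ is finite, and we may choose $x,x'$ with $|g(x)-g(x')|\ge\omega_j(\xi)/2$.
\end{proof}

For a nonnegative sequence $(h_j)$, write $\widehat h_j:=\sum_{i\ge j}h_i$.

\begin{lemma}\label{L:Slob}
Assume (H4$\,'$) and let $\beta>0$. Let $f$ and $h_j\ge0$ be measurable on $\Gamma$. Suppose that, outside a null set,
\[
|f(\xi)|\lesssim\widehat h_0(\xi)+\|u\|_{L^1(\Omega_{\rho_0}(\xi))},\qquad
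|f(\xi)-f(\zeta)|\lesssim\widehat h_j(\xi)+\widehat h_j(\zeta)\ \text{ if }|\xi-\zeta|\le\rho_{j+1}.
\]
Then $\|f\|^p_{W^{\beta,p}(\Gamma)}\lesssim\|u\|_{L^1(\Omega)}^p+\sum_{j\ge0}\rho_j^{-\beta p}\|h_j\|^p_{L^p(\Gamma)}$.
\end{lemma}

\begin{proof}
By Fubini's theorem and (H4$'$), the function $\xi\mapsto\|u\|_{L^1(\Omega_{\rho_0}(\xi))}$ has norm $\lesssim\|u\|_{L^1(\Omega)}$ in $L^1(\Gamma)$. The same is true in $L^\infty(\Gamma)$, hence in $L^p(\Gamma)$. In the double integral, the pairs with $|\xi-\zeta|>\rho_1$ contribute $\lesssim\|f\|_{L^p}^p$. Those with $\rho_{j+2}<|\xi-\zeta|\le\rho_{j+1}$ contribute $\lesssim\rho_j^{-\beta p}\|\widehat h_j\|_{L^p}^p$. Finally,
\[
\rho_j^{-\beta}\|\widehat h_j\|_{L^p}\le\sum_{i\ge j}2^{-(i-j)\beta}\rho_i^{-\beta}\|h_i\|_{L^p},
\]
and Young's inequality for sequences completes the proof.
\end{proof}

The last two lemmas are used for Lebesgue points.

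\begin{lemma}\label{L:Vol}
Assume (H1), and let $\xi\in\Gamma$ and $\rho\le\rho_0$.
\begin{enumerate}[(a)]
\item We have $|\Omega_\rho(\xi)|\gtrsim\rho^{n\theta(\xi)}$. Under (H2), $|\Omega_\rho(\xi)|\gtrsim\rho^{1+\theta(\xi)(n-1)}$.
\item If $\theta(\xi)(ps-n)\ge-t$ on $\Omega_\rho(\xi)$, then $\fint_{\Omega_\rho(\xi)}|u-g|^p\lesssim\rho^{-t}\nu(B_\rho(\xi))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta=\theta(\xi)$ and $A=\Omega_\rho(\xi)$. The first bound follows from (H1) at scale $\rho/2$. Under (H2), join the corkscrew points of scales $\rho/2$ and $\eta_0\rho/4$. The path meets every sphere about $\xi$ with radius between $\eta_0\rho/4$ and $\eta_0\rho/2$. So $A$ contains $\gtrsim\rho^{1-\theta}$ disjoint balls of radius $\approx\rho^\theta$.

For (b), let $x\in A$. Since $B_{d(x)}(x)\cap B_\rho(\xi)\subseteq A$ and $d(x)<\rho$, we have $d(x)^n\lesssim|A|$. Hence
\[
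d(x)^{ps(x)}\le d(x)^{n-t/\theta}\lesssim|A|^{1-t/(n\theta)}\lesssim|A|\rho^{-t}.
\]
As $|u-g|\le3^nO$, the claim follows.
\end{proof}

\begin{lemma}\label{L:Avg}
Let $C\ge1$, $m>0$ and $a>-m$, with $a\ne0$. Let $E_j\subseteq\Omega$ be measurable sets with $|E_j\cap B_{C\rho_j}(y)|\lesssim\rho_j^m$ for all $y$, and put
\[
\Theta(x):=\sum_{j\ge J}\chi_{E_j}(x)\bigl(\rho_j^a\,\nu(B_{C\rho_j}(x))\bigr)^{1/p}.
\]
If $\xi\in\Gamma$, $\rho\le\rho_J$ and $A=\Omega_\rho(\xi)$, then $\fint_A\Theta^p\lesssim|A|^{\min\{a,0\}/m}\,\nu(B_{2C\rho_J}(\xi))$.
\end{lemma}

\begin{proof}
Fubini's theorem gives
\[
\int_{A\cap E_j}\nu(B_{C\rho_j}(x))\dd x\lesssim\min\{|A|,\rho_j^m\}\,\nu(B_{2C\rho_J}(\xi)).
\]
By Minkowski's inequality, it remains to estimate $\sum_j(\rho_j^a\min\{1,\rho_j^m/|A|\})^{1/p}$. This sum is bounded if $a>0$. If $a<0$, its terms decay geometrically on both sides of $\rho_j\approx|A|^{1/m}$, so it is $\lesssim|A|^{a/(mp)}$.
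\end{proof}

\section{Existence of a Trace}\label{S:Exist}

\begin{proof}[Proof of Theorem~\ref{T:Main}(a)]
Let $\xi$ be good, with $-t<a<a_0(\xi)$. By~\eqref{E:osc}, we have $\omega_j(\xi)=o(\rho_j^{(a+t)/p})$. By~\eqref{E:meet}, the sequence $g(x_j(\xi))$ converges. Its limit $Tu(\xi)$ is independent of $\lambda$, measurable in $\xi$ and linear in $u$, and
\begin{equation}\label{E:tail}
|g(x)-Tu(\xi)|\le\tail_j(\xi)\qquad\text{for }x\in F_j(\xi).
\end{equation}
A point $x\in Q_{2\lambda}(\xi)$ with $\rho_{j+1}\le|x-\xi|<\rho_j$ belongs to $F_j(\xi)$. Since $\lambda$ can be arbitrarily small, this proves both the convergence and the rate.

Now let $p=1$ and $\alpha_*(s,\theta)=-t$, so that $s-n=-t/\theta$. Join two points $x,x'\in Q_{2\lambda}(\xi)\cap B_{\rho_j}(\xi)$ by concatenating paths from (H2) through the points $x_i(\xi)$, $i\ge j$. Apply Lemma~\ref{L:Chain} once to the whole path. For some $\lambda'>0$ depending on $\lambda$, this gives
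\[
|g(x)-g(x')|\lesssim\int_{Q_{\lambda'}(\xi)\cap B_{\Lambda\rho_j}(\xi)}d^{-t/\theta}\dd\nu .
\]
It suffices to show that the lower semicontinuous function $h(\xi):=\int_{Q_{\lambda'}(\xi)}d^{-t/\theta}\dd\nu$ is finite $\Hs^t$-a.e. Otherwise Frostman's lemma \cite[Theorem 8.8]{Mat} gives a nonzero measure $\mu$ on $\{h=\infty\}$ with $\mu(B_r)\le r^t$ for all balls. (For $t=0$, take a point mass.) Since $y\in Q_{\lambda'}(\xi)$ implies $|\xi-y|<d(y)^{1/\theta}/\lambda'$, Fubini's theorem yields $\int h\dd\mu\lesssim\nu(\Omega)<\infty$, a contradiction.
\end{proof}

For Theorem~\ref{T:Large}, fix $0\le\varphi\in C_c^\infty(B_{1/6}(0))$ with $\int\varphi=1$, and set
\[
v(x):=d(x)^{-n}\int u(y)\,\varphi\Bigl(\frac{y-x}{d(x)}\Bigr)\dd y .
\]
The kernel has integral one and is locally Lipschitz in $x$, with constant $\lesssim d(x)^{-n-1}$. So $v$ is locally Lipschitz in $\Omega$. Subtracting the constant $u(x)$ from $u$, we find
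\begin{equation}\label{E:v}
|u-v|\lesssim O\qquad\text{and}\qquad|\nabla v|\lesssim O/d\qquad\text{a.e. in }\Omega .
\end{equation}

\begin{proposition}\label{P:Ext}
Let $q\ge0$, and suppose that $|\{x\in\Omega\cap B:d(x)<\eps\}|\le C_B\eps^q$ for every ball $B$ and all small $\eps$. If $s>1$ is constant and $s\ge2-q(p-1)/p$, then there is $G\in W^{1,p}_{\rm loc}(\R^n)$ with $\nabla G=\chi_\Omega\nabla v$. In particular, this holds on every open set if $s\ge2$.
\end{proposition}

\begin{proof}
By~\eqref{E:v} and $s>1$, the field $\chi_\Omega\nabla v$ belongs to $L^p_{\rm loc}(\R^n)$. Let $\psi\in C_c^\infty(B)$ and $\eta_\eps:=\chi_\Omega\min\{1,(d/\eps-1)_+\}$. The function $\eta_\eps\psi$ is Lipschitz with compact support in $\Omega$. Therefore
\[
\int_\Omega\eta_\eps(\partial_iv\,\partial_k\psi-\partial_kv\,\partial_i\psi)=-\int_\Omega\psi\,(\partial_iv\,\partial_k\eta_\eps-\partial_kv\,\partial_i\eta_\eps).
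\]
By~\eqref{E:v} and H\"older's inequality, the modulus of the right side is at most
\[
\frac{C_\psi}{\eps}\int_{\Omega\cap B\cap\{\eps<d<2\eps\}}|\nabla v|\le C_{\psi,B}\,\eps^{s-2+q(p-1)/p}\,\nu(\{d<2\eps\})^{1/p},
\]
which tends to zero with $\eps$. Thus $\chi_\Omega\nabla v$ is curl-free on $\R^n$ in the sense of distributions, and so it is a gradient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Large}: existence]
Proposition~\ref{P:Ext} applies with $q=0$ in case (i). It applies with $q=n-t$ in case (ii), where $s\ge1+1/p$. Put $\kappa:=ps-n$. If $B$ is a ball of radius $r$ on which $d\lesssim r$, then~\eqref{E:v} and the Poincar\'e inequality on $B$ give
\begin{equation}\label{E:Poin}
\fint_B\Bigl|G-\fint_BG\Bigr|\lesssim e(B):=\Bigl(r^\kappa\int_B(d/r)^{p(s-1)}\dd\nu\Bigr)^{1/p}\lesssim(r^\kappa\nu(B))^{1/p}.
\end{equation}
Each set $\Omega_{\rho_0}(\xi)$ lies in one component of $\Omega$; under (H2), this is seen by taking $\lambda$ small. So $v=G+c_\xi$ on this set, where the constants satisfy $c_\xi=c_\zeta$ if $|\xi-\zeta|<\rho_0$. Put
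\[
G_j(\xi):=c_\xi+\fint_{B_{\rho_j}(\xi)}G\qquad\text{and}\qquad e_j(\xi):=e(B_{2\rho_j}(\xi)).
\]
Then $|G_{j+1}-G_j|\lesssim e_j$. Since $\kappa>-t$, the limit $f(\xi):=\lim_jG_j(\xi)$ exists at every good point.

Let $x\in\Omega_\rho(\xi)$, with $\rho_{J+3}<\rho\le\rho_{J+2}$. By~\eqref{E:v},
\[
\Bigl|g(x)-\fint_{\Phi(x)}v\Bigr|\lesssim\bigl(d(x)^\kappa\nu(\Phi(x))\bigr)^{1/p}.
\]
Compare the means of $G$ on the balls $B_{2\rho_j}(x)$, starting from $\Phi(x)$ and ending with $B_{2\rho_J}(x)\supseteq B_{\rho_J}(\xi)$. Since $\kappa\ge-t/\theta$, the bound~\eqref{E:Poin} yields
\begin{equation}\label{E:large}
|g(x)-G_J(\xi)|\lesssim\sum_{j\ge J,\ \rho_j\ge d(x)/6}\bigl(\rho_j^{-t/\theta}\nu(B_{2\rho_j}(x))\bigr)^{1/p}.
\end{equation}
If $x\in Q_\lambda(\xi)$ and $\rho=2|x-\xi|$, then $d(x)\gtrsim\rho^\theta$, and the sum is $\lesssim(\rho^{-t}\nu(B_{C\rho}(\xi)))^{1/p}$. Hence the trace exists and equals $f$ at every good point.
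\end{proof}

\section{Properties of the Trace}\label{S:Prop}

In this section, $\lambda=\eta_0/2$.

\begin{proof}[Proof of Theorem~\ref{T:Main}(b)]
Write $a=a_\Gamma$. Partition $\R^n$ into half-open cubes of side $\rho_j$, and let $\mathscr D_j$ consist of those meeting $\Gamma$. For $I\in\mathscr D_j$, put
\[
\omega_I:=\sup_{\xi\in\Gamma\cap I}\omega_j(\xi)<\infty\qquad\text{and}\qquad w_I:=\rho_j^{-t}\Hs^t(\Gamma\cap I)\lesssim1 .
\]
Let $U_I$ be the set from Lemma~\ref{L:Osc} at a point of $\Gamma\cap I$ where $\omega_j\ge\omega_I/2$. We have $|g(x_0(\xi))|\lesssim\|u\|_{L^1(\Omega_{\rho_0}(\xi))}$. Together with~\eqref{E:meet} and~\eqref{E:tail}, this shows that Lemma~\ref{L:Slob} applies to $f=Tu$ and $h_j=\sum_{I\in\mathscr D_j}\omega_I\chi_I$. So we must prove
\begin{equation}\label{E:goal}
\sum_j\rho_j^{p(\beta_*-\beta)}\sum_{I\in\mathscr D_j}\rho_j^{-a}w_I\omega_I^p\lesssim\nu(\Omega).
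\end{equation}
Define
\[
X_j:=\sum_{I\in\mathscr D_j}w_I\chi_{U_I}\lesssim1\qquad\text{and}\qquad k_j(y):=\rho_j^{p-1-a}d(y)^{ps(y)-n-p+1}.
\]
By H\"older's inequality and~\eqref{E:sigma}, the inner sum in~\eqref{E:goal} is $\lesssim\int k_jX_j\dd\nu$. By~\eqref{E:weight}, we have $k_j\lesssim1$ wherever $X_j\ne0$. This proves~\eqref{E:goal} for $\beta<\beta_*$.

Let $\beta=\beta_*$. If $a\ne p-1$, then $j\mapsto k_j(y)$ is a geometric sequence with a fixed ratio different from $1$. Its terms that lie below a fixed constant have a bounded sum, so $\sum_jk_jX_j\lesssim1$. If $\theta\equiv1$, the same bound holds because $X_j(y)\ne0$ forces $\rho_j\approx d(y)$.

There remains the case $a=p-1$ and $t<1<p$. Put $\eps:=(1-t)/2$ and $Y_j:=\sum_{l\ge j}2^{(l-j)\eps}X_l$, which is a finite sum at each point of $\Omega$. Let $I\in\mathscr D_j$ and $l\ge j$. The cubes $I'\in\mathscr D_l$ for which $U_{I'}$ meets $U_I$ lie within distance $C\rho_j$ of $I$. By (H4$'$),
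\[
\int_{U_I}X_l\dd\sigma\le\sum_{I'}w_{I'}\sigma(U_{I'})\lesssim\rho_l^{1-t}\rho_j^t,\qquad\text{and hence}\qquad\int_{U_I}(1+Y_j)\dd\sigma\lesssim\rho_j .
\]
H\"older's inequality with the weight $1+Y_j$ gives
\[
\omega_I^p\lesssim\rho_j^{p-1}\int_{U_I}(O/d)^p(1+Y_j)^{1-p}\dd\sigma\lesssim\rho_j^a\int_{U_I}(1+Y_j)^{1-p}\dd\nu .
\]
Finally, $X_j\le Y_j$ and $Y_j\ge2^\eps Y_{j+1}$. Therefore
\[
\sum_jX_j(1+Y_j)^{1-p}\lesssim\sum_{j:\,Y_j>0}\min\{Y_j,Y_j^{1-p}\}\lesssim1,
\]
and~\eqref{E:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}(c)]
Put $D:=1+\overline\theta(n-1)$. Let $a:=a_\Gamma$, unless $a_\Gamma=0$. In that case $t>0$, and we take $a<0$ close to zero. In all cases, $a\ne0$, $a>-t>-m$ and $aD/m\ge-t$.

Let $\xi$ be good, $\rho_{J+3}<\rho\le\rho_{J+2}$ and $x\in\Omega_\rho(\xi)$. Let $\zeta\in\Gamma$ be a boundary point nearest to $x$, so that $|\zeta-\xi|\le\rho_{J+1}$. Let $i\ge J$ be the least index with $d(x)\ge(\lambda\rho_i)^{\theta(\zeta)}$. For $J<j\le i$, we have $d(x)<(\lambda\rho_{j-1})^{\theta(\zeta)}$, and so
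\[
x\in E_j:=\{y\in\Omega:d(y)<\rho_j^{\underline\theta}\}.
\]
It follows that $x\in F_i(\zeta)$; this is clear also when $i=J$. By~\eqref{E:meet}, \eqref{E:osc} and~\eqref{E:tail},
\[
|g(x)-Tu(\xi)|\le\tail_J(\xi)+\sum_{j=J}^i\omega_j(\zeta)\lesssim\tail_J(\xi)+\bigl(\rho^a\nu(B_{C\rho}(\xi))\bigr)^{1/p}+\Theta(x),
\]
where $\Theta$ is the function in Lemma~\ref{L:Avg}, formed with the constant $2\Lambda$. The first two terms tend to zero with $\rho$.

The volume hypothesis of that lemma is trivial for $m=n$. Under (H4), a covering argument shows that the $r$-neighborhood of $\Gamma$ has volume $\lesssim R^tr^{n-t}$ in any ball of radius $R\ge r$. This gives the hypothesis with $m=t+\underline\theta(n-t)$. Lemmas~\ref{L:Avg} and~\ref{L:Vol}(a) now yield
\[
\fint_{\Omega_\rho(\xi)}\Theta^p\lesssim\rho^{\min\{a,0\}D/m}\,\nu(B_{C\rho}(\xi))\le\rho^{-t}\nu(B_{C\rho}(\xi))\to0 .
\]
By~\eqref{E:alpha}, we have $\theta(\xi)(ps-n)\ge a_\Gamma>-t$ near $\xi$. So Lemma~\ref{L:Vol}(b) allows us to replace $g$ by $u$.
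\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Large}: conclusion]
Apply Lemma~\ref{L:Avg} to~\eqref{E:large}, with $E_j=\Omega$, $m=n$ and $a=-t/\theta$. Together with Lemma~\ref{L:Vol}, it gives
\[
\fint_{\Omega_\rho(\xi)}|u-G_J(\xi)|^p\lesssim\rho^{-t}\nu(B_{C\rho}(\xi)).
\]
This proves the Lebesgue point property.

If $|\xi-\zeta|\le\rho_{j+1}$, then $|G_j(\xi)-G_j(\zeta)|\lesssim e_j(\xi)$ by~\eqref{E:Poin}. Comparing with the mean of $v$ on $\Phi(x_0(\xi))$, we also get $|G_0(\xi)|\lesssim e_0(\xi)+\|u\|_{L^1(\Omega_{\rho_0}(\xi))}$. Thus Lemma~\ref{L:Slob} applies with $h_j=e_j$. For $\beta p\le\kappa+t$, Fubini's theorem, (H4$'$) and $s>1$ give
\[
\sum_j\rho_j^{-\beta p}\|e_j\|_{L^p(\Gamma)}^p\lesssim\int_\Omega\ \sum_{j:\,2\rho_j>d}(d/\rho_j)^{p(s-1)}\dd\nu\lesssim\nu(\Omega).\qedhere
\]
\end{proof}

\section{Optimality of the Exponents}\label{S:Sharp}

We now work in the setting of Theorem~\ref{T:Sharp}, and write $\kappa=ps-n$. All its sufficiency statements follow from Theorems~\ref{T:Main} and~\ref{T:Large}. For this, note that $s<2$ and $\kappa=p-1$ force $p>1$, and that $\theta\kappa\ge-t$ implies $\kappa>-t$. It remains to prove necessity.

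All our examples have the following property, which implies (H2) for every $\theta$. For an open set $V$, write $d_V:=\dist(\cdot,\partial V)$.
\begin{itemize}
\item[(J)] Any $x,y\in V$ are joined in $V$ by a path of length $\lesssim|x-y|$ on which $d_V\gtrsim\min\{d_V(x),d_V(y)\}$.
\end{itemize}

\subsection{A Cantor Set}

Let $K^*$ be the $n$-fold product of the central Cantor set in $[0,1]$ with ratio $r=2^{-n/t}$. It is porous and Ahlfors-regular of dimension $t$, and its complement has (J); see the Appendix. So the pair $(\R^n\setminus K^*,K^*)$ lies in the class under consideration.

\begin{lemma}\label{L:Cantor}
For this pair, if $\theta\kappa<-t$, some $u\in\Ns^{s,p}$ has no trace at any point. If $T$ is bounded into $W^{\beta,p}(K^*)$, then $\beta\le s-(n-t)/p$.
\end{lemma}

\begin{proof}
For each of the $r^{-kt}$ cubes $I$ of generation $k$, move the lowest corner of $I$ by $r^{k\theta}$ in the negative $x_1$-direction, and call the result $x_I$. For large $k$, we have $d(x_I)=r^{k\theta}$. The function $u_k:=\sum_I\chi_{\Phi(x_I)}$ has $O\le1$, and $O(x)\ne0$ only if $|x-x_I|\lesssim d(x)\approx r^{k\theta}$ for some $I$. Hence
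\[
\|u_k\|\lesssim r^{k(n\theta-t)}+r^{-k(t+\theta\kappa)/p}.
\]
If $\theta\kappa<-t$, then $u:=\sum_{k\ge k_0}ku_k$ lies in $\Ns^{s,p}$. It has $g(x_I)\ge k$, while $x_I\in Q_\lambda(\xi)$ for all $\xi\in I\cap K^*$ and a fixed $\lambda$.

Next, let $u$ be the indicator function of the $\eps r^k$-neighborhood of one cube $I$, with $\eps$ small and fixed. In the same way, $\|u\|^p\lesssim r^{-k\kappa}$. Its trace is $\chi_I$, and $\|\chi_I\|^p_{W^{\beta,p}}\gtrsim r^{k(t-\beta p)}$. Let $k\to\infty$.
\end{proof}

This settles the case $s\ge s_c$. It also settles the case $\kappa>p-1$, where $\alpha_*=\kappa>0$. From now on, $s<s_c$ and $\kappa\le p-1$, so that $\alpha_*=\theta\kappa-(\theta-1)(p-1)$.

\subsection{A Tree of Rooms}

\paragraph{The gate.}
Since $s<s_c$, there is $b\in[1,2)$ with
\begin{equation}\label{E:b}
p(s-b)<2-b .
\end{equation}
For the class $\cR$, the inequality $s<s_c$ is exactly~\eqref{E:b} with $b=t-n+2$. For that class, we take $b=1$ if $t=n-1$, and $b<t-n+2$ if $t>n-1$.

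Let $\Sigma\subseteq[0,1]\times[1,\frac32]$ be the Koch arc from $(0,1)$ to $(1,1)$ formed of four copies of itself with ratio $4^{-1/b}$. It is a segment if $b=1$. We use the standard facts that $\Sigma$ is a quasi-arc and that its natural parametrization $\gamma$ satisfies $|\gamma(h)-\gamma(h')|\approx|h-h'|^{1/b}$ on $[0,1]$; see~\cite{Nor,Roh}. Prolong $\Sigma$ by two horizontal rays. The region below the resulting curve is a quasidisk, hence a uniform domain~\cite{MS}.

Let $Z$ be the tube consisting of all $(x_1,x')\in\R\times\R^{n-1}$ for which $(x_1,|x'|)$ lies in this region. Its part with $0\le x_1\le1$ is the \emph{gate}. For every ball $B_r$ and $\eps\le r\lesssim1$,
\begin{equation}\label{E:mink}
|\{x\in B_r:\dist(x,\partial Z)<\eps\}|\lesssim r^{n-2+b}\eps^{2-b}.
\end{equation}
On $\partial Z$, let $\phi$ equal $0$ to the left of the gate, $1$ to its right, and $\gamma^{-1}(x_1,|x'|)$ in between. Then $|\phi(z)-\phi(z')|\lesssim|z-z'|^b$. Give each $x\in Z$ the value of $\phi$ at a nearest boundary point. Then $\phi=0$ for $x_1\le0$, $\phi=1$ for $x_1\ge1$, and
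\begin{equation}\label{E:phi}
|\phi(y)-\phi(x)|\lesssim d_Z(x)^b\qquad\text{if }x\in Z\text{ and }|y-x|<d_Z(x).
\end{equation}

\paragraph{Cells.}
Put $\tau:=t$ for the class $\cR$, and fix $\max\{1,t\}<\tau<n$ for the class $\cG$. Let $M$ be a large odd integer and $\ell_k:=M^{-k}$. Choose $N_k\in\{\lfloor M^\tau\rfloor,\lceil M^\tau\rceil\}$ so that $N_1\cdots N_k\approx M^{k\tau}$.

A \emph{cell} $P$ of level $k$ will be a closed cube of side $\ell(P)=\ell_k$, some of whose face centers are called \emph{doors}. The cell of level $0$ is $[0,1]^n$, with one door $z_0$. Given a cell $P$ of level $k-1$, call the $n$ coordinate lines through its center its \emph{axes}. Divide $P$ into $M^n$ equal cubes and keep $N_k$ of them as its \emph{children}, namely:
\begin{itemize}
\item the cubes containing a door of $P$;
\item a face-connected family of cubes disjoint from $\partial P$, which includes all such cubes centered on an axis.
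\end{itemize}
This is possible for large $M$, since $1<\tau<n$, and at least $N_k-nM$ children are off the axes. Link the children by a spanning tree of their face-adjacency graph in which consecutive children on each axis are linked. The doors of a child are the centers of the faces it shares with linked children, together with the door of $P$ that it contains, if any. The spanning tree has a leaf off the axes. Choose one and call it the \emph{tip} of $P$.

Let $S_k$ be the union of the segments joining the centers of the cells of level $k$ to their doors. By induction, $S_k$ is a tree rooted at $z_0$, and $S_{k-1}\subseteq S_k$. The \emph{entrance} of a cell is its door leading toward $z_0$, and its \emph{predecessor} is the cell of the same level across that door. A tip has only one door. An off-axis child of level $k$ is disjoint from $S_{k-1}$. Induction also shows:
\begin{equation}\label{E:face}
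\parbox{0.85\textwidth}{If a proper descendant of $P$ meets a face of $P$, then the center of that face is a door of both cells.}
\end{equation}
Let $K$ be the set of points lying in cells of all levels. Choosing successive children uniformly at random defines a probability measure $\mu$ on $K$. A cell of level $k$ has mass $\approx\ell_k^\tau$. So $K$ is Ahlfors-regular, and $\mu$ is comparable to $\Hs^\tau$ on $K$.

\paragraph{Rooms.}
Put $j(k):=\lceil\theta k\rceil+j_0$, with $j_0$ large. We allow a family of cells to be declared \emph{heavy}; it will be empty except in the proof of Theorem~\ref{T:Sharp}(c). For each $k\ge0$, \emph{mark} a cell of level $j(k)$ if
\begin{enumerate}[(M1)]
\item its center lies on $S_k$, or
\item it lies in a heavy cell of level $k$.
\end{enumerate}
A cell is \emph{solid} if it lies in a marked cell. It is \emph{free} if it is not solid and lies in no heavy cell. A \emph{room} is a maximal solid cell. Let $K_\infty$ be the set of points lying in an infinite nested sequence of nonsolid cells.

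Rule (M1) marks $\lesssim M^{j(k)-k}$ cells of level $j(k)$ in each cell of level $k$. The total mass of these cells is $\lesssim\sum_kM^{-(j(k)-k)(\tau-1)}$. We fix $j_0$ so that this mass is less than $\frac14$.

The predecessor of a marked cell is marked. Under (M2), this is because the cell across the entrance of a heavy cell of level $k$ is centered on $S_k$. So the predecessor of a solid cell is solid. Also, all sufficiently small cells containing a given door are solid. By~\eqref{E:face}, each door of a room, other than $z_0$, is therefore a door of exactly one other room. The rooms form a rooted tree, and their sizes do not increase away from the root.

\paragraph{The domain.}
Identify a room $R$ with $[-50,50]^n$ by a similarity that places its entrance at $(-50,0,\dots,0)$. Its \emph{body} $V_R$ is the union of the cube $(-10,10)^n$ and the open circular cylinders of radius $1$ running from the center to the doors, with one change. The entrance cylinder is replaced by the part $-50<x_1<0$ of a translate of $Z$ whose gate lies in $-30\le x_1\le-29$.

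Let $\Omega_0$ be the union of all bodies and, at each door shared by two rooms, the smaller of the two open end discs. Put $d_0:=d_{\Omega_0}$. Take a Whitney decomposition of $\Omega_0$ into cubes $W$, with centers $x_W$, such that $\diam W\le d_0/100\lesssim\diam W$ on $W$.

For the class $\cR$ with $t>n-1$, let $K_W$ be a copy of $K^*$ of diameter $\ell(W)/100$ that contains $x_W$, and set $\Omega:=\Omega_0\setminus\bigcup_WK_W$. In all other cases, set $\Omega:=\Omega_0$. The following is proved in the Appendix.

\begin{proposition}\label{P:Geo}
For any choice of heavy cells, $\Omega$ satisfies (H1) and (H2) on all of $\partial\Omega$, and $K_\infty\subseteq\partial\Omega$. In the construction for $\cR$, the boundary satisfies (H4), and $\Hs^t(\partial\Omega\cap\inte P)\gtrsim\ell(P)^t$ for every nonsolid cell $P$.
\end{proposition}

\paragraph{Test functions.}
For a room $R$, define $\phi_R$ on $\Omega_0$ as follows. It is the copy of $\phi$ in the entrance tube of $R$. It equals $1$ on the rest of $V_R$ and on everything beyond $R$ in the tree, and it equals $0$ elsewhere. Thus $\phi_R$ is locally constant outside the gate of $R$. Let $u_R:=\phi_R(x_W)$ on each Whitney cube $W$.

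\begin{lemma}\label{L:Energy}
We have $u_R=\phi_R$ outside $V_R$. For any real coefficients $c_R$,
\[
\nu\Bigl(\Omega;\sum_Rc_Ru_R\Bigr)\lesssim\sum_R|c_R|^p\ell(R)^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Work in the coordinates of $R$, and let $O$ refer to $u_R$. The Whitney cubes meeting $\Psi(x)$ have their centers in the ball of radius $\frac23d_0(x)$ about $x$. Unless this ball meets the gate, $O(x)=0$ and $u_R(x)=\phi_R(x)$. Since $d_0\le2$ on the gate, the remaining points $x$ are within distance $4$ of it. They lie in the entrance tube, $d_0$ agrees there with the distance to the boundary of the translate of $Z$, and $O\lesssim d_0^b$ by~\eqref{E:phi}.

If the sets $K_W$ were removed and $|x-x_W|\le\ell(W)/4$, then $\Psi(x)\subseteq W$ and $O(x)=0$. At all other points, $d\approx d_0$. So $O^pd^{-ps}\lesssim d_0^{p(b-s)}$, which is integrable near the gate by~\eqref{E:b} and~\eqref{E:mink}. Scaling gives $\nu(\Omega;u_R)\lesssim\ell(R)^{-\kappa}$, with density supported in $V_R$. The sum over $R$ is locally finite, $O$ is subadditive in $u$, and the bodies are disjoint. This proves the lemma.
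\end{proof}

Let $P$ be a tip of level $k$ with a free parent. No cell in $P$ of level less than $j(k)$ is solid, because $P$ misses $S_{k-1}$ and lies in no heavy cell of lower level. Let $P^-$ be the child of $P$ containing its entrance. The $L:=M^{j(k)-k-1}\approx\ell_k^{1-\theta}$ cells of level $j(k)$ in $P^-$ that are centered on $S_k$ are therefore rooms $R_1,\dots,R_L$. They form a straight corridor. Define
\[
v_P:=\frac1L\sum_{i=1}^Lu_{R_i}.
\]
Then $0\le v_P\le1$. Moreover, $v_P=0$ outside $P$, and $v_P=1$ in the children of $P$ other than $P^-$. Distinct tips have disjoint sets of corridor rooms, and $L^{1-p}\ell_{j(k)}^{-\kappa}\approx\ell_k^{-\alpha_*}$. So Lemma~\ref{L:Energy} gives
\begin{equation}\label{E:energy}
\nu\Bigl(\Omega;\sum_Pc_Pv_P\Bigr)\lesssim\sum_P|c_P|^p\ell(P)^{-\alpha_*}.
\end{equation}

\subsection{The Counterexamples}

In parts (a) and (b), there are no heavy cells. For the class $\cR$, put $\Gamma:=\partial\Omega$, and call every nonsolid cell \emph{selected}.

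For the class $\cG$, choose $N'_k\in\{\lfloor M^t\rfloor,\lceil M^t\rceil\}$ with $N'_1\cdots N'_k\approx M^{kt}$. For large $M$, we have $2\le N_k'\le N_k-nM$. Select the cell of level $0$. In each selected cell of level $k-1$, select $N'_k$ off-axis children, including the tip. No selected cell is solid. The limit set $\Gamma\subseteq K_\infty$ of the selected cells is Ahlfors-regular of dimension $t$.

In both cases, there are $\lesssim\ell_k^{-t}$ selected cells of level $k$, and
\begin{equation}\label{E:sel}
\Hs^t(\Gamma\cap\inte P)\gtrsim\ell(P)^t\qquad\text{for every selected cell }P.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:Sharp}(a)]
Suppose that $\alpha_*<-t$, or that $\alpha_*=-t$ and $p>1$. Let $u:=\sum_{k\ge1}k^{-1}\sum_Pv_P$, where $P$ runs over the selected tips of level $k$. By~\eqref{E:energy},
\[
\|u\|_{L^1}\lesssim\sum_k\ell_k^{n-t}<\infty\qquad\text{and}\qquad\nu(\Omega;u)\lesssim\sum_kk^{-p}\ell_k^{-t-\alpha_*}<\infty .
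\]
Choose a point $\xi$ by picking successive children uniformly at random, among all children for $\cR$ and among the selected ones for $\cG$. Let $A_k$ be the event that the chosen cells of levels $k$ and $k+1$ are both tips. The events $A_{2k}$ are independent, with probabilities bounded below. So $\sum_kk^{-1}\chi_{A_k}=\infty$ almost surely. Since $\mu(K_\infty)>0$, this holds in both cases on a subset of $\Gamma\cap K_\infty$ of positive $\Hs^t$-measure.

Such a point $\xi$ lies in infinitely many tips, so it is interior to each of its cells. Whenever $A_k$ occurs, the corresponding $v_P$ equals $1$ near $\xi$. Thus $u(x)\to\infty$ as $x\to\xi$, and there is no trace at $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Sharp}(b)]
Let $P_0:=[0,1]^n$, and let $P_k$ be the tip of $P_{k-1}$. Since $-\alpha_*\le t<np$, the bound~\eqref{E:energy} gives $\|v_{P_k}\|^p\lesssim\ell_k^{-\alpha_*}$. The trace of $v_{P_k}$ is $1$ inside $P_{k+1}$ and $0$ inside a selected sibling of $P_k$. By~\eqref{E:sel},
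\[
\|Tv_{P_k}\|^p_{W^{\beta,p}(\Gamma)}\gtrsim\ell_k^{t-\beta p}.
\]
So boundedness requires $\beta p\le\alpha_*+t$.

Now let $\kappa=p-1$, $t\ge1$ and $\beta p=t+p-1$. For $k<i<j(k)$, list in order the $L_i:=M^{i-k-1}$ cells $P_{i,1},P_{i,2},\dots$ of level $i$ in $P_k^-$ that are centered on $S_k$. They are nonsolid, hence selected in the case of $\cR$. In the case of $\cG$, we modify the selection so that it includes them for every $k$. In $P_k$, we select both $P_k^-$ and the tip. In $P_{i,q}$, with $i<j(k)-1$, we select the $M$ children centered on $S_k$, which is possible because $N'_{i+1}\ge M$. All other selected children are taken off the axes. Then $\Gamma\subseteq K_\infty$ is still Ahlfors-regular, and~\eqref{E:sel} still holds.

Inside $P_{i,q}$, the function $v_{P_k}$ takes values in $[(q-1)/L_i,q/L_i]$. So, for $k+2\le i<j(k)$, the sets $P_{i,q}\times P_{i,q+2}$ together contribute
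\[
\gtrsim L_i\cdot L_i^{-p}\,\ell_i^{2t}\,\ell_i^{-t-\beta p}=(L_i\ell_i)^{1-p}\approx\ell_k^{1-p}
\]
to the double integral. Pairs of points in these sets are at distance $\approx\ell_i$, so the overlap between levels is bounded. As $\alpha_*=p-1$, we obtain
\[
\|Tv_{P_k}\|^p_{W^{\beta,p}(\Gamma)}\gtrsim(j(k)-k-2)\,\|v_{P_k}\|^p .
\]
Since $j(k)-k\to\infty$, the operator $T$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Sharp}(c)]
Put $D:=1+\theta(n-1)$ and $m:=t+\theta(n-t)$, so that $D-m=(\theta-1)(t-1)>0$. Suppose that $\alpha_*<-tm/D$. Let $k(i):=\lceil iD/m\rceil$. Choose an infinite set $\mathscr I$ of large integers in which the successor of each $i$ exceeds $k(i)$.

For each tip $P$ of level $i\in\mathscr I$, take tips repeatedly until reaching a cell $H(P)\subseteq P$ of level $k(i)$. Declare these cells heavy. Their total mass is $\lesssim\sum_{i\in\mathscr I}(\ell_{k(i)}/\ell_i)^t$, and is less than $\frac14$ if $\min\mathscr I$ is large. Hence $\mu(K_\infty)\ge\frac12$.

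Suppose that $P$ has a free parent, and write $k=k(i)$. Then $H(P)$ also has a free parent, and all its descendants of level $j(k)$ are rooms. Therefore
\begin{equation}\label{E:heavy}
|\{v_{H(P)}=1\}|\gtrsim(\ell_k/\ell_{j(k)})^t\,\ell_{j(k)}^n\approx\ell_k^m\approx\ell_i^D .
\end{equation}
On the other hand, every room in $P$ is marked either by a tree $S_l$ with $l\ge i$, or by a heavy cell $H(P')$, where $P'\subseteq P$ has level $l\ge i$. For each $l$, either rule marks a volume $\lesssim\ell_l^D$ in each cell of level $l$. Since $D>t$,
\begin{equation}\label{E:light}
|\Omega\cap P|\lesssim\sum_{l\ge i}(\ell_i/\ell_l)^t\ell_l^D\lesssim\ell_i^D .
\end{equation}

Let $u:=\sum_{i\in\mathscr I}i\sum_Pv_{H(P)}$, where $P$ runs over the tips of level $i$ with free parents. Then $\|u\|_{L^1}\lesssim\sum_ii\,\ell_i^{n-t}<\infty$, and~\eqref{E:energy} gives
\[
\nu(\Omega;u)\lesssim\sum_{i\in\mathscr I}i^p\,\ell_i^{-t-\alpha_*D/m}<\infty .
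\]
The cells of a point $\xi\in K_\infty$ are free. By the second Borel--Cantelli lemma, for $\mu$-a.e.\ such $\xi$ there are infinitely many $i\in\mathscr I$ for which its cells of levels $i$, $i+1$ and $i+2$ are all tips. If $P$ is the first of these three cells, then $H(P)\subseteq B_{\ell_{i+1}}(\xi)\subseteq P$. By~\eqref{E:heavy} and~\eqref{E:light}, the mean of $u$ over $\Omega_{\ell_{i+1}}(\xi)$ is $\gtrsim i$. The Lebesgue point property therefore fails on a set of positive $\Hs^t$-measure.
\end{proof}

\section{Appendix}

We verify the geometric claims of Section~\ref{S:Sharp}, including Proposition~\ref{P:Geo}.

\paragraph{Property (J) for $\R^n\setminus K^*$.}
If $|x-y|\le\frac12\max\{d(x),d(y)\}$, use the segment. Otherwise, note that some coordinate $x_i$ is at distance at least $d(x)/\sqrt n$ from the one-dimensional Cantor set. So $d\gtrsim d(x)$ on the whole hyperplane $\{z_i=x_i\}$. There is a similar hyperplane through $y$. If the two are not parallel, travel within them. If they are parallel, porosity provides a perpendicular coordinate hyperplane within distance $|x-y|$ of $x$ on which $d\gtrsim|x-y|$. Use it to pass from one to the other.

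\paragraph{Property (J) for $\Omega_0$.}
Up to similarity, there are finitely many bodies. Near each boundary point, a body is a bi-Lipschitz image of a half-space or of the product of a quasidisk with $\R^{n-2}$. These models have (J) and the usual interior corkscrew property. By compactness and connectedness, so do the bodies, with uniform constants.

Let $x,y\in\Omega_0$ and $\delta:=\min\{d_0(x),d_0(y)\}$. As before, we may assume that $|x-y|>\frac12\max\{d_0(x),d_0(y)\}$. If $x$ lies in the room $R$, then $B_{d_0(x)}(x)\cap\inte R\subseteq V_R$. After moving $x$ by at most $d_0(x)/8$, we may thus assume that $x\in V_R$ and $d_{V_R}(x)\gtrsim\delta$. Likewise, $y\in V_{R'}$ and $d_{V_{R'}}(y)\gtrsim\delta$.

If $R=R'$, we are done. Suppose that $R$ and $R'$ share a door, with $\ell(R')\le\ell(R)$. The distance from $y$ to the connecting disc is comparable to its distance to the common face, and so it is $\lesssim|x-y|$. Hence there is a ball of radius $\approx\delta$, centered on the disc and within distance $C|x-y|$ of $y$, whose two open halves lie in $V_R$ and $V_{R'}$. Apply (J) in each body.

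For the remaining case, let $k$ be the largest level with $\ell_k>M|x-y|$, or $0$ if there is none. Call the rooms of level at most $k$ and the nonsolid cells of level $k$ \emph{pieces}. Let $P\supseteq R$ and $P'\supseteq R'$ be pieces, labeled so that $\ell(P)\ge\ell(P')$. We claim that they coincide or share a door.

Suppose that $P\ne P'$. Then $[x,y]$ leaves $P$ through a face $F$, and $\dist(x,F)<\ell(P)/M$. By construction, the center of $F$ is a door, and $x$ lies in the child or the cylinder at that door. Thus $y$, and with it $P'$, lies in the cell of side $\ell(P)$ across $F$. Since $P'$ is a grid cube and $\dist(P',F)<\ell(P')$, it meets $F$. Now~\eqref{E:face} proves the claim.

Follow the tree of rooms from $R$ to $R'$. Every room on the way has side at least $\min\{\ell(R),\ell(R')\}\gtrsim\delta$. So every door crossed is the center of a ball of radius $\approx\delta$ in $\Omega_0$. The center of a cell of level $i$ is joined in $S_i$ to the center of its parent by an arc of length at most $M^n\ell_i$. Consequently, the rooms visited within a nonsolid piece have total side length $\lesssim\sum_{i\ge k}M^n\ell_i\lesssim\ell_k$. At least one of $P,P'$ is nonsolid. If the other is a room, the common door is within distance $C\ell_k$ of both $x$ and $y$. Applying (J) in each body visited gives a path of length $\lesssim\ell_k\lesssim|x-y|$ on which $d_0\gtrsim\delta$.

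\paragraph{Property (J) after removing the sets $K_W$.}
Let $B_W:=B_{\ell(W)/4}(x_W)$. In $B_W$ we have $d=\dist(\cdot,K_W)$, and outside $\bigcup_W\frac12B_W$ we have $d\approx d_0$. Fix a small $\eps>0$, and suppose first that $|x-y|\le\eps d_0(x)$. If $x\in\frac12B_W$, use (J) for $\R^n\setminus K_W$; the path stays in $B_W$. If $x$ lies in no such ball, use the segment.

Otherwise, $|x-y|\gtrsim d_0(x)+d_0(y)$. If $x$ or $y$ lies in a ball $B_W$, lead it to $\partial B_W$ using (J) for $\R^n\setminus K_W$. Join the resulting points using (J) for $\Omega_0$. Then replace each passage through a ball $B_W$ by a shortest arc on $\partial B_W$. This increases the length by a factor of at most $\pi/2$. So $\Omega$ has (J), and hence (H2).

\paragraph{Condition (H1).}
Let $x\in V_R$, and choose $\ell_k$ comparable to a small multiple of $\rho$. If $\ell(R)\ge\ell_k$, the corkscrew property of $V_R$ gives a ball of radius $\approx\rho$ in $\Omega_0\cap B_{\rho/4}(x)$. Otherwise, the cell of level $k$ containing $R$ is nonsolid. Its center is the center of a room of side at least $\ell_{j(k)}\approx\rho^\theta$.

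By the porosity of $K^*$, each ball in $\Omega_0$ contains a comparable ball in $\Omega$. The bodies are dense in $\overline\Omega$. So, for each $\xi\in\partial\Omega$, there is a point of $\Omega_{\rho/2}(\xi)$ with $d\gtrsim\rho^\theta$. Join it by (J) to a fixed point of $\Omega$. For small $\rho$, the path crosses $\partial B_{\rho/2}(\xi)$ at a point with $d\gtrsim\rho^\theta$. This is (H1).

\paragraph{The boundary.}
Call $\partial V_R\setminus\Omega_0$ the \emph{wall} of $R$. Every nonsolid cell contains a room, and hence points both of $\Omega$ and of its complement. So $K_\infty\subseteq\partial\Omega$. Conversely, a limit of points from infinitely many distinct rooms lies in $K_\infty$. Thus $\partial\Omega$ consists of $K_\infty$, the walls, and the sets $K_W$ if they were removed.

Now consider the class $\cR$, where $\tau=t$. For every room $R$ and ball $B_r$, we claim that
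\begin{equation}\label{E:room}
\Hs^t(\partial\Omega\cap R\cap B_r)\lesssim\min\{r,\ell(R)\}^t\qquad\text{and}\qquad\Hs^t(\partial\Omega\cap\inte R)\gtrsim\ell(R)^t .
\end{equation}
We also claim that (H4$''$) holds at points of the wall of $R$ for radii $r\lesssim\ell(R)$.

If $t=n-1$, the walls are piecewise smooth, and these claims are clear. If $t>n-1$, the walls are $\Hs^t$-null, since $n-2+b<t$. Let $r\lesssim\ell(R)$. A Whitney cube of side $\eps$ that meets $R$ lies within distance $C\eps$ of $\partial V_R$. By~\eqref{E:mink}, for $\eps\le r$ at most $C(r/\eps)^{n-2+b}$ such cubes meet $B_r$. Each carries measure $\approx\eps^t$, so the sum over dyadic $\eps\le r$ is $\lesssim r^t$. Boundedly many larger Whitney cubes meet $B_r$, and each contributes $\lesssim r^t$. This gives the upper bound. The lower bounds come from the set $K_W$ in the Whitney cube containing the center of $R$, or containing a corkscrew point of $V_R$.

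Finally, $\ell(R)^t\approx\mu(R)$, the rooms and $K_\infty$ cover $K$, and boundaries of cells are $\mu$-null by~\eqref{E:face}. A ball $B_r$ meets boundedly many rooms of side greater than $r$. By~\eqref{E:room}, each contributes $\lesssim r^t$ to $\Hs^t(\partial\Omega\cap B_r)$. The smaller rooms and $K_\infty$ together contribute $\lesssim\mu(B_{Cr})\lesssim r^t$. This proves (H4$'$).

The second part of~\eqref{E:room} gives $\Hs^t(\partial\Omega\cap\inte P)\gtrsim\mu(P)\approx\ell(P)^t$ for every nonsolid cell $P$. If $\xi\in K_\infty$, or if $\xi$ is on the wall of $R$ and $r\ge C\ell(R)$, then $B_r(\xi)$ contains a nonsolid cell of side $\approx r$. So (H4$''$) holds at every point of $\partial\Omega_0$. For $\xi\in K_W$, use the regularity of $K_W$ when $r\le C\ell(W)$, and pass to a nearest point of $\partial\Omega_0$ otherwise. This completes the proof of Proposition~\ref{P:Geo}.\qed

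\end{document}
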